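\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Robust Matroid Center via Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anegg, Vargas Koch, and Zenklusen gave a combinatorial $5$-approximation for Robust Matroid Center, analyzed through a sequence of exchanges in an auxiliary Rado matroid.
We give a shorter proof of their theorem, which also improves the factor to the optimal value $3$, previously reached only through linear programming.
The proof rests on one observation: if clusters are formed around random pivots and each cluster hands its weight to its pivot, then every point keeps its weight in expectation.
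Carath\'eodory's theorem and matroid intersection turn this into a deterministic algorithm.
\end{abstract}

\section{Introduction}

In robust clustering, part of the input may be discarded as outliers, and only the remainder has to lie close to the chosen centers.
The basic example is Robust $k$-Center, for which Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01} gave a greedy $3$-approximation; the optimal factor $2$ was later obtained by LP rounding~\cite{CGK16,HPST19}.
We study the version in which the centers must be independent in a matroid.
For a metric space $(X,d)$, we write $B(u,r)$ for the closed ball of radius $r$ around $u$, and $B(S,r)$ for the union of these balls over $u\in S$.
For $y\in\mathbb{R}^X$, we write $y(S)\coloneqq\sum_{u\in S}y(u)$.

\begin{definition}[Robust Matroid Center]
An instance consists of a finite metric space $(X,d)$, weights $w\in\mathbb{R}_{\geq 0}^X$, a matroid $M=(X,\mathcal{I})$ accessed through an independence oracle, and a number $m\geq 0$.
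A \emph{solution of radius $r$} is a set $C\in\mathcal{I}$ with $w(B(C,r))\geq m$.
The task is to find a solution of minimum radius.
\end{definition}

Chen, Li, Liang, and Wang~\cite{CLLW16} obtained a $7$-approximation by combining a greedy partition with matroid intersection.
Harris, Pensyl, Srinivasan, and Trinh~\cite{HPST19} and Chakrabarty and Negahbani~\cite{CN19} reached the factor $3$ using the Ellipsoid Method, and no smaller factor is possible unless $\mathsf{P}=\mathsf{NP}$~\cite{HS86}.
The best combinatorial result we know of is the $5$-approximation of Anegg, Vargas Koch, and Zenklusen~\cite{AVZ23}.
They run a greedy algorithm in a Rado matroid that relaxes $M$.
Their analysis extends this matroid by copies of the optimal centers and then converts the optimum into the greedy solution by induction, one exchange at a time.

Without outliers, there is an easy approach going back to Hochbaum and Shmoys~\cite{HS86}.
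Given the optimal radius $r$, repeatedly pick a remaining point, the \emph{pivot}, and remove everything within distance $2r$ of it; then open a center within distance $r$ of each pivot.
With outliers, the difficulty is that a pivot may be an outlier of the optimal solution while the points it removes are not.
The algorithms of~\cite{HPST19,CN19} deal with this by letting a fractional solution dictate the order of the pivots.

\paragraph{Our contribution.}
We show that a random order does the same job, and that it is easy to derandomize.
This yields the main theorem of~\cite{AVZ23} with $3$ in place of $5$.

\begin{theorem}\label{thm:main}
Robust Matroid Center admits a deterministic combinatorial $3$-approximation algorithm.
\end{theorem}

Choose each pivot among the remaining points with probability proportional to its weight, and let it collect the weight of the points it removes.
For two nearby points $u$ and $v$, the expected weight passing from $u$ to $v$ equals the expected weight passing from $v$ to $u$, as both are proportional to $w(u)w(v)$.
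Hence the weight covered by an optimal solution is unchanged in expectation.
Once all weight sits on pivots, the instance can be solved exactly by matroid intersection.
The proof needs no auxiliary Rado matroid, no exchange argument, and no case distinction.

The ingredients around this observation are known.
The clustering step and its combination with matroid intersection are taken from~\cite{HS86,CLLW16,HPST19,CN19}.
The last two of these papers are the closest to ours: their main inequality implies, by a separation argument, that \emph{some} distribution over pivot orders preserves all weights in expectation.
What is new, to our knowledge, is that an explicit distribution does so.
Random pivots are familiar from correlation clustering~\cite{ACN08}.
A different sampling rule was used for Robust $k$-Center in~\cite{DYW19}, at the cost of additional outliers.
Derandomizing an algorithm by maintaining a small distribution over its states is an idea of Buchbinder and Feldman~\cite{BF18}.

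For each guess of the radius, our algorithm performs $O(|X|^6)$ arithmetic operations and solves at most $|X|+1$ weighted matroid intersection problems; we claim no gain in speed over~\cite{AVZ23}.
It solves no linear program.
Like Schrijver's combinatorial algorithm for submodular function minimization~\cite{S00}, it does use Gaussian elimination to keep a convex combination short.
For readers who take ``combinatorial'' to exclude this, Appendix~\ref{sec:greedy} gives a separate half-page proof of the factor $5$ for the greedy algorithm of~\cite{AVZ23}, again without their extended matroid and induction.

\section{Algorithm}\label{sec:algorithm}

Fix an instance and let $n\coloneqq|X|$.
We prove the following statement about a single radius.

\begin{theorem}\label{thm:fixedRadius}
Given $r\geq 0$, a deterministic combinatorial algorithm finds in polynomial time a set $C\in\mathcal{I}$ with $w(B(C,3r))\geq w(B(F,r))$ for all $F\in\mathcal{I}$.
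\end{theorem}

Theorem~\ref{thm:main} follows because the optimal radius is one of the at most $n^2$ values $d(u,v)$, zero included.
We try them in increasing order and stop as soon as $w(B(C,3r))\geq m$, which happens at the optimal radius at the latest.
From now on, $r$ is fixed.

\begin{definition}[Pivot sequence]
A \emph{pivot sequence} $P$ is a sequence of points of $X$, called \emph{pivots}, whose pairwise distances exceed $2r$.
Its set of \emph{remaining points} is $U_P\coloneqq X\setminus B(P,2r)$.
The vector $w_P\in\mathbb{R}_{\geq0}^X$ is obtained from $w$ by moving the weight of each point $v\notin U_P$ to the first pivot within distance $2r$ of $v$.
We call $P$ \emph{complete} if $w(U_P)=0$.
For $p\in U_P$, we denote by $Pp$ the pivot sequence obtained by appending $p$ to $P$.
\end{definition}

The algorithm uses two standard subroutines.

\medskip\noindent\emph{Pruning.}
A convex combination of vectors in $\mathbb{R}^n$ can be rewritten as a convex combination of at most $n+1$ of them.
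This is Carath\'eodory's theorem, whose usual proof is an efficient procedure (see Appendix~\ref{sec:pruning}).

\medskip\noindent\emph{Optimizing for a complete sequence.}
If $P$ is complete, we can efficiently find a set $C_P\in\mathcal{I}$ maximizing $w_P(B(C_P,r))$.
Indeed, $w_P$ vanishes outside of $P$, so $w_P(B(C,r))$ is the sum of $w_P(p)$ over the pivots $p$ whose ball $B(p,r)$ meets $C$.
These balls are pairwise disjoint, and we may restrict attention to sets $C$ that contain at most one point of each ball and no other points.
Such sets are the independent sets of a partition matroid.
On them, the objective is linear: each point of $B(p,r)$ has value $w_P(p)$.
We thus need a common independent set of maximum value in two matroids, which Frank's combinatorial algorithm~\cite{F81} finds in strongly polynomial time from independence oracles.

\medskip
Algorithm~\ref{alg:pivot} maintains a list $L$ of pivot sequences together with a probability distribution $\mu$ on $L$.
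In each round, it branches over all outcomes of the next random pivot and then prunes the list.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{}\label{alg:pivot}
let $L$ consist of the empty sequence, with probability $1$\;
\For{$i\leftarrow 1$ \KwTo $n$}{
replace each incomplete $P\in L$ by the sequences $Pp$ for $p\in U_P$, with $\mu_{Pp}\coloneqq\mu_P\cdot w(p)/w(U_P)$\;
prune $L$ to at most $n+1$ sequences, updating $\mu$ so that $\sum_{P\in L}\mu_Pw_P$ is unchanged\;
}
compute $C_P$ for every $P\in L$\;
\Return a set $C_P$ for which $w_P(B(C_P,r))$ is largest\;
\end{algorithm}

\section{Analysis}\label{sec:analysis}

After round $i$, every sequence in $L$ is complete or has length $i$.
A sequence of length $n$ has no remaining points, so all sequences are complete at the end, and the sets $C_P$ can be computed.
The list never holds more than $n(n+1)$ sequences, so the algorithm is efficient.
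Its correctness comes from the following identity.

\begin{lemma}\label{lem:unbiased}
Every incomplete pivot sequence $P$ satisfies
\[
w_P=\sum_{p\in U_P}\frac{w(p)}{w(U_P)}\,w_{Pp}.
\]
\end{lemma}

We first deduce Theorem~\ref{thm:fixedRadius}.
The equation
\[
w=\sum_{P\in L}\mu_Pw_P
\]
holds initially, and it is preserved by branching (Lemma~\ref{lem:unbiased}) and by pruning.
Let $F\in\mathcal{I}$.
Summing the equation over the points of $B(F,r)$ shows that some $P$ in the final list has $w_P(B(F,r))\geq w(B(F,r))$.
If $C_Q$ is the returned set, then
\[
w(B(C_Q,3r))\;\geq\;w_Q(B(C_Q,r))\;\geq\;w_P(B(C_P,r))\;\geq\;w_P(B(F,r))\;\geq\;w(B(F,r)).
\]
The first inequality holds because weight moves by at most $2r$, so all weight that ends in $B(C_Q,r)$ started in $B(C_Q,3r)$.
The other three hold by the choice of $Q$, of $C_P$, and of $P$, respectively.\footnote{For Robust $k$-Center, one can instead open the $k$ pivots with the largest values $w_P(p)$ (all pivots, if there are fewer). If $|F|\leq k$, then $B(F,r)$ contains at most $k$ pivots, so the opened ones cover weight at least $w_P(B(F,r))$ within radius $2r$. This gives a $2$-approximation without linear programming.}
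Only the lemma is left to prove.

\begin{proof}[Proof of Lemma~\ref{lem:unbiased}]
Let $\chi^v$ be the unit vector of $v\in X$.
Appending $p\in U_P$ to $P$ moves the weight $w(v)$ from $v$ to $p$ for each $v\in U_P$ with $d(p,v)\leq 2r$, and changes nothing else.
Therefore
\[
\sum_{p\in U_P}w(p)\,(w_{Pp}-w_P)=\sum_{\substack{(p,v)\in U_P\times U_P\\ d(p,v)\leq 2r}}w(p)\,w(v)\,(\chi^p-\chi^v)=0,
\]
because exchanging $p$ and $v$ negates the middle expression.
Dividing by $w(U_P)>0$ gives the claim.
\end{proof}

\appendix

\section{Pruning a convex combination}\label{sec:pruning}

We include the textbook procedure.
Suppose that a convex combination $\sum_i\mu_iy_i$ in $\mathbb{R}^n$ has more than $n+1$ terms.
Gaussian elimination on any $n+2$ of the vectors gives $\nu\neq0$ with $\sum_i\nu_iy_i=0$ and $\sum_i\nu_i=0$.
Among the indices with $\nu_j>0$, choose one that minimizes $\mu_j/\nu_j$, and replace $\mu$ by $\mu-(\mu_j/\nu_j)\nu$.
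The result is a convex combination for the same point in which $y_j$ has coefficient zero.
Delete $y_j$ and repeat.

Algorithm~\ref{alg:pivot} makes $O(n^3)$ such deletions, each using $O(n^3)$ arithmetic operations.
For rational weights, all numbers also have polynomial encoding length.
Indeed, the entries of each $w_P$ are sums of input weights, so every branching step and every deletion multiplies $\mu$ by a matrix whose encoding length is bounded by one fixed polynomial in the input size, and there are $O(n^3)$ such steps.

\section{A short analysis of the greedy $5$-approximation}\label{sec:greedy}

This appendix is not needed for Theorem~\ref{thm:main}.
The algorithm below is that of~\cite{AVZ23}, and the use of an optimal center as the representative of a nearby greedy choice also comes from there.
We replace their exchange process by one application of the matroid greedy theorem~\cite{E71}: for nonnegative values $c$, a basis built by always adding an element of largest value that keeps the set independent has maximum value among all independent sets.

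Let $\mathcal{J}$ consist of the sets $J\subseteq X$ that admit an injection $\phi\colon J\to X$ with $\phi(J)\in\mathcal{I}$ and $d(t,\phi(t))\leq 2r$ for all $t\in J$.
By a theorem of Rado and Perfect~\cite{R42,P69}, $(X,\mathcal{J})$ is a matroid.
One can test whether $J\in\mathcal{J}$, and find $\phi(J)$, by intersecting $M$ with the transversal matroid of the family $(B(t,2r))_{t\in J}$.

Start with $T=\emptyset$ and $U=X$.
As long as some $t\notin T$ has $T\cup\{t\}\in\mathcal{J}$, choose such a $t$ maximizing $w(B(t,r)\cap U)$, record $G_t\coloneqq B(t,r)\cap U$, add $t$ to $T$, and remove $B(t,3r)$ from $U$.
At the end, return $C\coloneqq\phi(T)\in\mathcal{I}$.

\begin{lemma}\label{lem:greedy}
The returned set satisfies $w(B(C,5r))\geq w(B(F,r))$ for all $F\in\mathcal{I}$.
\end{lemma}

Trying all radii as in Section~\ref{sec:algorithm} then gives a $5$-approximation.

\begin{proof}
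Let $T$ and $U$ denote the final sets.
Then $X\setminus U=B(T,3r)\subseteq B(C,5r)$, and the sets $G_t$ are disjoint subsets of $X\setminus U$.
Put $c(t)\coloneqq w(G_t)$ for $t\in T$, and $c(x)\coloneqq w(B(x,r)\cap U)$ for $x\notin T$.
Since the uncovered set only shrinks, each $t\in T$ had the largest value $c$ among the candidates of its iteration.
Hence $T$ maximizes $c$ over $\mathcal{J}$.

Let $S\coloneqq B(F,r)$, $T'\coloneqq\{t\in T\colon G_t\cap S\neq\emptyset\}$, and $F'\coloneqq\{f\in F\colon B(f,r)\cap U\neq\emptyset\}$; note that $F'\cap T=\emptyset$.
For $t\in T'$, pick $f_t\in F$ such that $B(f_t,r)$ meets $G_t$.
Then $d(t,f_t)\leq2r$, so $B(f_t,r)\subseteq B(t,3r)$, and this ball loses its last uncovered point exactly in the iteration of $t$.
The points $f_t$ are therefore distinct and lie outside of $F'$.
Mapping each $t\in T'$ to $f_t$ and each $f\in F'$ to itself shows that $T'\cup F'\in\mathcal{J}$.
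Thus $c(T'\cup F')\leq c(T)$, which is the middle inequality in
\[
w(S\cap U)\;\leq\;c(F')\;\leq\;c(T\setminus T')\;\leq\;w(X\setminus(U\cup S)).
\]
The outer inequalities follow from the definitions of $F'$ and $T'$.
Adding $w(S\setminus U)$ gives $w(S)\leq w(X\setminus U)$.
\end{proof}

\end{document}
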